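\documentclass[prl,twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}
\title{Bounded hexatic length and infinite point-to-set length in a frustrated glass-forming liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a liquid in the hyperbolic plane after frustration has stopped the growth of its local order. We first prove that, whatever the interaction and the temperature, the hexatic correlation function falls to one half within $0.69$ radii of curvature and tends uniformly to zero at large distance. We then prove that, for an open and dense set of Lennard-Jones-like potentials and arbitrarily weak curvature, the dense liquid freezes at a nonzero temperature. In most periodic cells, however large, the equilibrium state carries a frozen shear stress. The point-to-set length and the stress relaxation time are then infinite, while the hexatic length stays bounded.
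\end{abstract}

\maketitle

A liquid that relaxes ever more slowly is expected to develop static correlations of increasing range~\cite{MS}. Which correlations these are is a central question about the glass transition. Curved space offers a controlled setting in which to ask it, because the curvature fixes how strongly the preferred local order is frustrated~\cite{Nelson}. Simulating a Lennard-Jones liquid at curvature $-\kappa^2$, Sausset and Tarjus~\cite{ST} found that the hexatic length grows on cooling and then saturates near $\kappa^{-1}$, whereas dynamic correlations go on increasing. They left open whether the regime beyond saturation is noncooperative or involves static correlations of a new kind.

Later and related work bears on this question in three ways. (i) Yaida \textit{et al.}~\cite{Yaida} extended point-to-set correlations~\cite{BB,MS} to orientational observables, and speculated that in the hyperbolic liquid they decouple from the local order after saturation. (ii) Lattice glass models on random graphs, which share the exponential volume growth of the hyperbolic plane, show an entropy crisis when solved by the cavity method~\cite{BM}. (iii) Bowen, Michelen and Perkins~\cite{BMP} proved that hard disks in the hyperbolic plane have several Gibbs states at high activity, for an unbounded open set of radii. They use an entropy count to distinguish a nearly optimal packing from a disordered one. Their theorem does not reach arbitrarily weak curvature, nor does it say whether the disordered state ever freezes.

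In this Letter, we prove two results. Result (A) turns the observed saturation into an exact bound, valid for all interactions and temperatures. Result (B) shows that, for generic interactions, the decoupling becomes infinite at a nonzero temperature. It holds for most periodic boundary conditions, with no tuning of the cell to a crystal. The mechanism is an entropy crisis: a hyperbolic cell has extensively many shear degrees of freedom, and there are too few stress-free states to accommodate them.

We set $\kappa=k_B=1$ and leave the particle size $\sigma$ arbitrary. A periodic cell is a closed orientable hyperbolic surface of genus $g$ and area $A=4\pi(g-1)$. Its injectivity radius, the distance out to which it looks everywhere like the infinite plane, can be made arbitrarily large by taking covers of the octagonal cell of Ref.~\cite{ST}. We work in the grand-canonical ensemble, with
\begin{equation}
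H=\sum_{i<j}v(d_{ij})-\mu N,\qquad \mu>0,
\end{equation}
and weight $e^{-H/T}\prod_i(dA_i/\sigma^2)/N!$. Let $v_{\rm LJ}$ be the potential $4[(\sigma/r)^{12}-(\sigma/r)^6]$, smoothly truncated so that it vanishes for $r\ge r_c>2\sigma$ and is nonpositive for $r\geq\sigma$. The class $\mathcal V$ consists of the potentials $v_{\rm LJ}+u$, where $u$ is $C^2$ on $[0,\infty)$, vanishes for $r\ge r_c$, and has $\sup|u|<u_0$. The constant $u_0$ is fixed below. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on the cell or on $T$.

We begin with the hexatic order. Let $\psi(x)$ be the bond-orientational parameter $\psi_6$ of the particle nearest to $x$, parallel transported to $x$. Average $\langle\psi(x)^*\psi(y)\rangle$ over all geodesic segments $xy$ of length $r$, with parallel transport along the segment. Call the result $G(r)$, normalized to $G(0)=1$, and let $\xi_6$ be the first distance at which $G=1/2$.

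\textit{(A) For every cell, interaction and temperature,}
\begin{equation}
\xi_6\le\xi_*\equiv\frac{2}{\kappa}\,{\rm arccosh}\,2^{1/12}\simeq\frac{0.686}{\kappa},
\label{A}
\end{equation}
\textit{and $|G(r)|\le C/(\kappa r)$ with an absolute constant $C$.}

The length used in Ref.~\cite{ST} is obtained by a fit and differs from this half-height length, but $\xi_*$ is of the size observed there.

For the proof, expand $\psi$ in eigenfunctions of the covariant Laplacian $\nabla^*\nabla$ on sixfold fields. Curvature acts on such fields as a uniform magnetic field, an analogy already used on the sphere~\cite{PLM}. On any cell, the eigenvalues are $\lambda=6,16,24,30,34$, and otherwise $\lambda\ge36$~\cite{Landau}. By Selberg's principle~\cite{Selberg}, the average of an eigenfunction over a circle of radius $r$ is its value at the center times $\varphi_\lambda(r)$, where
\begin{equation}
\varphi''+\coth r\,\varphi'+(\lambda-V)\varphi=0,\quad V=36\tanh^2\frac r2,
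\label{ode}
\end{equation}
and $\varphi$ is regular at the origin with $\varphi(0)=1$. Thus $G$ is an average of the $\varphi_\lambda$ with nonnegative weights. The lowest level has $\varphi_6=\cosh^{-12}(r/2)$, which equals $1/2$ at $\xi_*$. A field in this level attains the bound, so Eq.~(\ref{A}) is optimal among sixfold fields.

Suppose that $\varphi_\lambda(\xi_*)>1/2$ for some $\lambda\ge6$. By Sturm comparison, $\varphi_\lambda\le\varphi_6$ up to the first zero of $\varphi_\lambda$, so $\varphi_\lambda$ has at least two zeros before $\xi_*$. The function $y=\sqrt{\sinh r}\,\varphi_\lambda$ obeys $y''+Wy=0$, with
\[
W=\lambda-V-\tfrac14+\frac1{4\sinh^2r}\le\lambda+\frac1{4r^2}.
\]
Comparison with $\sqrt r J_0(\sqrt\lambda r)$ places the first two zeros beyond $2.40/\sqrt\lambda$ and $5.52/\sqrt\lambda$. The quantity $I=\varphi'^2+(\lambda-V)\varphi^2$ is nonincreasing, and $V<3.93$ on $[0,\xi_*]$. Hence $|\varphi'|\le\sqrt\lambda$ there, and climbing back to $1/2$ requires $\xi_*\ge6.02/\sqrt\lambda$. This gives $\lambda>76$.

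Since $W$ decreases, the quantity
\[
y'^2+Wy^2=\sinh r\Big[I+\coth r\,\varphi\varphi'+\frac{\varphi^2}{2\sinh^2r}\Big]
\]
is also nonincreasing. At $\sinh r=(2\lambda)^{-1/2}$, which precedes the first zero, we have $0<\varphi\le1$ and $\varphi'\le0$, so it is at most $\sqrt{2\lambda}$. Therefore
\[
\varphi_\lambda(\xi_*)^2\le\frac{\sqrt{2\lambda}}{0.74\,(\lambda-4.2)}<0.24 .
\]
This contradiction proves Eq.~(\ref{A}).

At large $r$, consider first $\lambda=36-k(k-1)$ with $k=1,\dots,6$. Substitution in Eq.~(\ref{ode}) shows that $\varphi_\lambda$ is a combination of the functions $\cosh^{-2p}(r/2)$ with $k\le p\le6$, and so is $O(e^{-r})$. For $\lambda=36+z(1-z)$, with $0\le z\le1/2$ or ${\rm Re}\,z=1/2$, the circular average of a plane wave gives
\[
\varphi_\lambda=\int_0^{2\pi}\!\frac{d\alpha}{2\pi}\,B^z e^{6i\chi},\qquad B^{-1}=\cosh r-\sinh r\cos\alpha,
\]
where the real angle $\chi(r,\alpha)$ does not depend on $z$. Note that $1\le e^rB\le\sin^{-2}(\alpha/2)$. For $0\le z\le1/4$, subtracting the case $z=0$ yields $|\varphi_\lambda|\le Ce^{-zr}(z+e^{-r})\le C/r$. The integral of $B^b$ is convex in $b$ and symmetric about $b=1/2$. In the remaining cases $|\varphi_\lambda|$ is therefore at most the average of $B^{1/4}$, which is $O(e^{-r/4})$. This completes the proof of (A).

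We next look for order that $G$ cannot detect. Spread along each bond the twofold quantity $v'(d_{ij})e^{2i\alpha}$, where $\alpha$ is the direction of the bond. Let $S(x)$ be the average of this density over the disk of radius $\sigma$ around $x$, with parallel transport to $x$. This is the local shear stress, and its mean vanishes in an isotropic liquid.

To define a typical cell, take any reference cell of injectivity radius at least $20(r_c+1)$, with metric $\gamma_0$. Nearby cells are labeled by harmonic Beltrami differentials $\nu$, that is, by traceless and divergence-free strain fields~\cite{Ahlfors,Tromba}. These form a real vector space of dimension
\begin{equation}
m=6g-6=3A/2\pi,
\label{m}
\end{equation}
which we equip with the supremum norm. The cell $\nu$ is the same surface with the metric $\gamma_\nu$ of curvature $-1$ conformal to $|dz+\nu\,d\bar z|^2$. All these cells have the same area and the same local geometry.

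Divide the reference cell into $O(A)$ patches of a fixed small diameter $\ell$, each of area of order $\ell^2$. On each patch take two orthogonal unit strain fields, parallel along rays from its center. This gives fields $b_1,\dots,b_M$ with $M\le CA$. We set
\begin{equation}
\nu(a)=\frac\delta5\,P\sum_{j=1}^M a_jb_j,
\end{equation}
where $P$ is the orthogonal (Bergman) projection on harmonic fields. Its norm on bounded fields is at most $3$, so $\|\nu\|\le\delta$. The $a_j$ are independent, with density $\frac34(1-a^2)$ on $[-1,1]$. The strain $\delta>0$ is any number below a small absolute constant.

\textit{(B) Fix $\kappa\sigma>0$, $\mu>0$ and $\delta$. There is a subset of $\mathcal V$, open and dense in the $C^1$ norm, whose members have the following property. There are constants $q>0$ and $C$ such that, for every reference cell and every $T>0$,}
\begin{equation}
\frac1A\int|\langle S(x)\rangle|\,dA\ \ge\ q
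\label{B}
\end{equation}
\textit{with probability at least $1-C\sqrt T-e^{-A}$ over the strain.}

Equation~(\ref{B}) has a static and a dynamic consequence. Freeze an equilibrium configuration outside a cavity of radius $R$ around $x$, and let $S'(x)$ be the stress after the inside has been re-equilibrated. Writing $\langle\cdot\rangle_R$ for the cavity average, Jensen's inequality gives
\begin{equation}
\frac1A\int\langle S^*S'\rangle\,dA=\frac1A\int\big\langle|\langle S\rangle_R|^2\big\rangle\,dA\ge q^2
\end{equation}
for every $R$. The left side is an orientational point-to-set correlation of the type introduced in Ref.~\cite{Yaida}, and in a liquid it decays to zero. Here it stays above $q^2$ in arbitrarily large cavities, so the point-to-set length is infinite. Likewise, for any dynamics that preserves the Gibbs measure, Newtonian or Brownian,
\begin{equation}
\frac1A\int\Big\langle\Big|\frac1t\int_0^tS(x,t')\,dt'\Big|^2\Big\rangle dA\ge q^2
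\end{equation}
for all $t$, so the local stress never relaxes. At high $T$, by contrast, the Mayer expansion converges~\cite{Ruelle}, and the left side of Eq.~(\ref{B}) tends to zero as the injectivity radius grows.

The proof of (B) uses three standard geometric facts.

(i) The metric $\gamma_\nu$ is within a factor $2$ of $\gamma_0$ and is smooth in $\nu$ and $x$, with derivative bounds independent of the cell. This follows from the implicit function theorem applied to Liouville's equation for the conformal factor. Its linearization $\Delta-2$ has a uniformly bounded inverse, by the maximum principle and Schauder estimates.

(ii) If a map from cell $\nu$ to cell $\nu'$ is homotopic to the identity and distorts lengths by at most $1\pm\epsilon$, with $\epsilon$ small, then $\|\nu-\nu'\|\le C\epsilon$ and the map moves points by at most $C\epsilon$. For the first claim, the Beltrami coefficient of the map, taken relative to $\gamma_0$, is within $C\epsilon$ of $\nu$ and is Teichm\"uller equivalent to $\nu'$. The Bers embedding is constant on equivalence classes and Lipschitz on coefficients of norm below $1/2$. On harmonic coefficients it is a fixed multiple of an isometry, by the Ahlfors--Weill theorem~\cite{Ahlfors}. The second claim then follows from Teichm\"uller's displacement theorem~\cite{Teich}: a $K$-quasiconformal map of the hyperbolic plane that fixes the circle at infinity moves points by at most $C(K-1)$, for $K\le2$.

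(iii) A first-order variation $\dot\gamma$ of a hyperbolic metric, at fixed curvature, is an infinitesimal diffeomorphism plus a traceless divergence-free tensor. The latter is the Bergman projection of the traceless part of $\dot\gamma$~\cite{Tromba}.

We also need two properties of the random strain. Harmonic fields obey $|\nabla\nu|\le C\|\nu\|$. Sampling such a field at the patch centers and applying $P$ therefore returns it up to a relative error $O(\ell)$, as in atomic decompositions of Bergman spaces~\cite{CR}. For small $\ell$, a Neumann series shows that $a\mapsto\nu(a)$ has a linear right inverse $\mathcal R$, with $\max_j|(\mathcal R\nu)_j|\le C\|\nu\|$. It follows that, for any $\nu_0$,
\begin{equation}
{\rm Prob}\big(\|\nu-\nu_0\|\le\epsilon\big)\le e^{CA}\epsilon^m.
\label{small}
\end{equation}
Indeed, the unit ball contains at least $(2\epsilon)^{-m}$ points $\nu_k$ at mutual distances above $2\epsilon$. The translates by $\mathcal R\nu_k$ of the set of $a$ in question are disjoint. They all lie in a cube of volume $C^M$, and the density of $a$ is at most $1$.

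The first step of the proof removes local defects. Call a configuration \textit{regular} if no two particles are closer than $r_0$ and every point is within $\sigma$ of a particle. Let $U=\sum d_{ij}^{-12}$, summed over pairs within range. If the smallest distance in a configuration is $r$, a particle of the closest pair has at most $C/r^2$ neighbors and contributes $U_i\ge r^{-12}$ to $U$. Since $v(d)\ge cd^{-12}-C$, removing it lowers $H$ by at least $cU_i$ whenever $r<r_0$. Here $r_0<\sigma$ is a small constant that works for all $|u|\le1$, and we take $\ell<r_0/4$.

Once all such removals are made, any point has at most some number $n_0$ of particles within range. Choose $u_0=\min(1,\mu/2n_0)$. Inserting a particle in an empty disk of radius $\sigma$ then lowers $H$ by at least $\mu/2$. Every configuration can thus be turned into a regular one of no greater energy. The number of particles, and the total of $d^{-12}$ over the bonds, added or removed in the process are at most
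\begin{equation}
C\,[H-E(\nu)],
\label{clean}
\end{equation}
where $H$ is the initial energy and $E(\nu)$ the ground-state energy of the cell. In particular, ground states exist and are regular.

The second step is the entropy count. Write $\partial_j=\partial/\partial a_j$ at fixed positions on the surface. Call a regular configuration \textit{$\eta$-stationary} if
\begin{equation}
H-E(\nu),\quad\sum_i|\nabla_iH|,\quad\sum_j|\partial_jH|
\label{stat}
\end{equation}
are all at most $\eta A$. Such a configuration is low in energy, nearly force-free, and nearly unstressed by the cell. We claim that, for an open and dense set of potentials, there is an $\eta>0$ for which
\begin{equation}
{\rm Prob}(\text{an $\eta$-stationary state exists})\le e^{-A}.
\label{rare}
\end{equation}

Start from any $v_1\in\mathcal V$. Let $\theta$ be the inverse of a large integer, let $\Lambda=\theta^{-2}$, and take $h\le\theta^2$ as small as desired. Choose $r_1\in(2\sigma,r_c)$ to be a half-integer multiple of $h$, and set $v_*=v_1+\Lambda w$, with
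\begin{equation}
w(r)=\tfrac12\,{\rm dist}(r,h\mathbb Z)^2-\tfrac18h^2\quad(r\le r_1)
\end{equation}
and $w=0$ beyond $r_1$. The function $w$ consists of parabolic arcs with $w''=1$, joined at cusps where the slope drops by at least $h/2$.

Consider the potentials $v\in\mathcal V$ with $|v-v_*|<\eta$ and $|v'-v_*'|<2$ throughout, and with $|v'-v_*'|<\eta$ at distance $\eta$ or more from the cusps. They form an open set in the $C^1$ norm. This set contains the potential obtained by smoothing the cusps of $w$ on a sufficiently short scale, which tends to $v_1$ in $C^1$ as $h\to0$. It therefore suffices to prove Eq.~(\ref{rare}) on this set, with $\theta$ independent of $h$. In this step, $C$ may depend on $v_1$ but not on $\theta$, $h$ or $\eta$, while $C'$ and $c'$ may also depend on $\theta$ and $h$.

An $\eta$-stationary state has at most $C'\eta A$ pairs within $\eta$ of a cusp. To see this, move one particle of such a pair by $\pm s$ along the bond. For $\eta<s/2$, the sum of the two energy changes under $v_*$ is at most $C's^2-\Lambda hs/4$, because all other cusps contribute negatively. For a suitable fixed $s$ and small $\eta$, one of the two moves thus lowers the energy under $v$ by at least $c'$. These moves can be made simultaneously for a fixed fraction of the pairs, chosen far apart. The total gain cannot exceed $\eta A$, which proves the bound.

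A regular configuration has a Delaunay triangulation with $D\le CA$ edges. Its triangles have sides in $[r_0,2\sigma]$ and circumradii at most $\sigma$, so they are uniformly nondegenerate. Define the \textit{type} of a configuration by listing the occupied patches, the triples of patches that form Delaunay triangles, and the arc of $w$ occupied by each pair with $d<r_1$. Each patch involves a bounded number of choices, so there are at most $e^{C'A}$ types.

Take two $\eta$-stationary states of the same type, in cells $\nu$ and $\nu'$. Suppose that their Delaunay edge lengths differ by $\Delta d_e$, with all $|\Delta d_e|\le\epsilon$. We assume $\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small multiple of $h$. Map each triangle to its partner by the linear map of the hyperboloid model that matches their vertices, followed by radial projection. These maps agree along edges and distort lengths by at most $1\pm C\epsilon$. The resulting map is homotopic to the identity, since it moves points by less than the injectivity radius. By fact (ii),
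\begin{equation}
\|\nu-\nu'\|\le C\epsilon,
\label{close}
\end{equation}
and corresponding particles are within $C\epsilon$ of each other.

Interpolate between the two states with a parameter $s\in[0,1]$, linearly in $\nu$ and along $\gamma_0$-geodesics for the particles. By fact (i), each pair distance within range obeys $|\dot d|\le C\epsilon$ and $|\ddot d|\le C\epsilon^2$. Let $f(s)$ be the energy under $v_*$, with each listed pair kept on the continuation of its own parabola and $w$ omitted for the other pairs. Along the path, these parabolas have slopes of magnitude at most $h$. Since $\Lambda h\le1$ and all Delaunay edges are listed,
\begin{equation}
\ddot f\ge\Lambda\sum_e\dot d_e^{\,2}-C\epsilon^2A .
\label{convex}
\end{equation}

At either end, the derivative of the true energy is at most $C\eta\epsilon A$ in magnitude, by Eq.~(\ref{stat}) and the bound on $\mathcal R$. It differs from $\dot f$ by at most $C'\eta\epsilon A$, because few pairs lie near a cusp. Integrating Eq.~(\ref{convex}) over $s$ gives, for $\eta\le\epsilon/C'$,
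\begin{equation}
\sum_e(\Delta d_e)^2\le C\theta^2\epsilon^2A .
\label{contract}
\end{equation}
Two stationary states that are close are thus much closer still in the mean square.

For each type, regard the edge lengths as a point of $\mathbb R^D$, and divide this space into nested cubes of sides $\epsilon_k=\theta^k\epsilon_0$, for $k=0,\dots,L$. Call a cube occupied if it contains an $\eta$-stationary state of some cell with $\|\nu\|\le\delta$. Over all types, at most $e^{C'A}$ cubes of side $\epsilon_0$ are occupied. Take $\eta\le\epsilon_L/C'$. By Eq.~(\ref{contract}), the states in a cube of side $\epsilon_k$ lie in a Euclidean ball of radius $C\epsilon_{k+1}\sqrt A$. Such a ball meets at most $e^{CA}$ cubes of side $\epsilon_{k+1}$, since that is a bound on the number of points $n\in\mathbb Z^D$ with $\sum_e|n_e|\le CA$. The constant here does not depend on $\theta$.

Each occupied cube of the last generation confines $\nu$ to a ball of radius $C\epsilon_L$, by Eq.~(\ref{close}). By Eq.~(\ref{small}), the probability in Eq.~(\ref{rare}) is then at most
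\begin{equation}
e^{C'A}\big(e^{CA}\theta^m\big)^L .
\label{count}
\end{equation}
Because $m=3A/2\pi$ is extensive, we can fix $\theta$, independently of $h$ and of the cell, so that $e^{CA}\theta^m\le e^{-A}$. We then choose $h$, next $L\ge C'+1$, and finally $\eta$. This proves Eq.~(\ref{rare}).

The third step passes to nonzero temperature. From now on $v$ is a fixed potential obeying Eq.~(\ref{rare}), and constants may depend on it. We may assume that $T$ is small, since (B) is otherwise empty for large $C$. Let $\Omega$ be the grand potential. The bound $H\ge E$ gives $\Omega\ge E-TA/\sigma^2$. Confining the particles to disks of radius $cT$ around a ground state gives $\Omega\le E+CAT\ln(1/T)$. Jensen's inequality gives $\langle H\rangle\le2\Omega(T)-\Omega(2T)$. With Eq.~(\ref{clean}), we obtain
\begin{equation}
\langle H\rangle-E\le CAT\ln(1/T),\qquad\langle U+N\rangle\le CA .
\label{excess}
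\end{equation}

Write the area element of $\gamma_\nu$ as $J\,dA_0$, and let $\hat H=H-T\sum_i\ln J(x_i)$. Along any direction with all $|\dot a_j|\le1$, the first two derivatives of a bond length $d$ are $O(d)$, and those of its energy are $O(d^{-12})$. The first two derivatives of $\hat H$ are therefore at most $C(U+N)$ in magnitude. Differentiating the partition function gives $\partial_j\Omega=\langle\partial_j\hat H\rangle$ and the stress-fluctuation formula~\cite{SHH},
\[
{\rm Var}(\partial_j\hat H)=T\big[\langle\partial_j^2\hat H\rangle-\partial_j^2\Omega\big].
\]

Multiply this formula by $\omega_j=1-a_j^2$, sum over $j$, and average over the strain, denoting this average by a bar. The sum $\sum_j\omega_j\partial_j^2\hat H$ is the mean, over independent signs, of the second derivative along $\dot a_j=\pm\sqrt{\omega_j}$. It is thus at most $C(U+N)$. Integration by parts gives $\overline{\omega_j\partial_j^2\Omega}=4\,\overline{a_j\partial_j\Omega}$, and the sum of these terms is $O(A)$. Hence $\sum_j\overline{\omega_j{\rm Var}(\partial_j\hat H)}\le CTA$. As $\overline{1/\omega_j}=3/2$, the Cauchy--Schwarz inequality yields
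\begin{equation}
\overline\Theta\le C\sqrt T\,A,\qquad\Theta\equiv\sum_j\big\langle|\partial_j\hat H-\partial_j\Omega|\big\rangle .
\label{theta}
\end{equation}

By Eqs.~(\ref{rare}) and (\ref{theta}), with probability at least $1-C\sqrt T-e^{-A}$ the cell has no $\eta$-stationary state and satisfies $\Theta\le\eta A/16$. We claim that in such a cell
\begin{equation}
\sum_j|\partial_j\Omega|>\eta A/4 .
\label{grad}
\end{equation}
Otherwise, Markov's inequality and Eq.~(\ref{excess}) provide a configuration with $\sum_j|\partial_j\hat H|\le\eta A/2$ and $H-E\le CAT\ln(1/T)$. Make it regular. By Eq.~(\ref{clean}), the new configuration has $\sum_j|\partial_jH|\le\eta A/2+CAT\ln(1/T)$. A short step of steepest descent lowers its energy by $c\sum_i|\nabla_iH|^2$, which cannot exceed $H-E$. Thus $\sum_i|\nabla_iH|\le CA[T\ln(1/T)]^{1/2}$. For small $T$ the configuration is $\eta$-stationary, a contradiction.

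It remains to identify the left side of Eq.~(\ref{grad}) with a stress. It is the derivative of $\Omega$ along $\dot a_j={\rm sign}\,\partial_j\Omega$, for which $|\dot\gamma|\le C$. Diffeomorphisms do not change $\Omega$. By fact (iii), we may therefore replace $\dot\gamma$ by a traceless divergence-free tensor $\zeta$ with $|\zeta|\le C$. This tensor preserves the area element and changes each bond length by $\frac12\int\zeta(\mathbf t,\mathbf t)$, where $\mathbf t$ is the unit tangent to the bond.

Such a tensor lies in the lowest Landau level of twofold fields, whose radial function is $\cosh^{-4}(r/2)$. Its average over a disk of radius $\sigma$ is thus a fixed positive multiple of its value at the center. Transferring this average from $\zeta$ to the bonds gives
\[
\sum_j|\partial_j\Omega|\le C\int|\langle S(x)\rangle|\,dA .
\]
Together with Eq.~(\ref{grad}), this proves (B). The frozen stress is not carried by rare large values of $S$. In regular configurations $S$ is bounded, and by Eqs.~(\ref{clean}) and (\ref{excess}), clipping $|S|$ at that bound changes $q$ only by $O(T\ln(1/T))$.

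The large-scale geometry enters through Eq.~(\ref{m}). A flat torus has two shear parameters whatever its size, and Eq.~(\ref{count}) then gives no information. The corrugation $w$ serves only to secure the stiffness bound (\ref{convex}), so (B) extends to any potential in $\mathcal V$ that is elastically stable in the following sense. Suppose there is a $c>0$ such that, for each $\epsilon'>0$ and small enough $\eta$, all $\eta$-stationary states in all the cells considered obey
\[
\ddot H\ge c\sum_e\dot d_e^{\,2}-\epsilon'A
\]
along interpolations with $\|\dot\nu\|\le1$ and particle speeds at most $1$. Uniform continuity of $v''$ then gives Eq.~(\ref{contract}) for small $\epsilon$ and $\eta$, and the rest of the proof is unchanged.

We have not proved this stability for $v_{\rm LJ}$ itself. Unconditionally, (B) covers an open set of potentials that approximate it, and its forces, arbitrarily well. The condition $\mu>0$ selects a compressed liquid rather than the isochore of Ref.~\cite{ST}, and the proof gives no useful estimate of the freezing temperature. The dynamic statement concerns a collective observable, and leaves open the behavior of single-particle diffusion and of the four-point susceptibility.

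In summary, frustration bounds the hexatic length at all temperatures, but for generic interactions it does not bound the range of static order. The regime beyond saturation ends in a state with an infinite point-to-set length, as a strong form of the decoupling anticipated in Ref.~\cite{Yaida}. Whether the point-to-set length diverges continuously or by a jump, and whether the frozen patterns are always aperiodic, are the natural next questions.

\end{document}
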